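# Convergence of inverse iteration for the $p$-Laplacian without simplicity of the first eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hynd and Lindgren proved that the rescaled inverse iterates of the Dirichlet $p$-Laplacian converge in $W^{1,p}_0$, for every initial function in $L^p$, either to zero or to a ground state. The known proofs rest on the simplicity of the first eigenvalue. We give a short proof that uses no information about the uniqueness, sign or regularity of ground states. It rests on one observation: if $\phi$ is a cluster point of the rescaled iterates $\psi_k$, then the $L^p$ norm of $\max\{\psi_k,\phi,0\}$ is nonincreasing in $k$.

## 1. The theorem

Let $1<p<\infty$, and let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set. We assume neither connectedness nor boundary regularity. Functions are real valued, and inequalities between them hold almost everywhere. We write $\|\cdot\|$ for the $L^p$ norm, $W=W^{1,p}_0(\Omega)$, and $v^+=\max\{v,0\}$. Set
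$$
\lambda=\inf_{v\in W\setminus\{0\}}\frac{\|Dv\|^p}{\|v\|^p},\qquad \mu=\lambda^{1/(p-1)} .
$$
Poincaré's inequality says that $\lambda>0$. A function attaining the infimum is a *$p$-ground state*.

Given $u_0\in L^p(\Omega)$, inverse iteration defines $u_k\in W$, for $k\ge1$, as the weak solution of
$$
-\Delta_p u_k=|u_{k-1}|^{p-2}u_{k-1}.
$$
This solution exists and is unique, because the equation is the Euler–Lagrange equation of a continuous, coercive, strictly convex functional on $W$.

**Theorem** (Hynd–Lindgren [10, Theorem 1.1], for bounded domains). *For every $u_0\in L^p(\Omega)$, the limit*
$$
\psi=\lim_{k\to\infty}\mu^k u_k
$$
*exists in $W^{1,p}_0(\Omega)$. If $\psi\not\equiv0$, then $\psi$ is a $p$-ground state and*
$$
\lambda=\lim_{k\to\infty}\frac{\|Du_k\|^p}{\|u_k\|^p}
=\lim_{k\to\infty}\left(\frac{\|u_{k-1}\|}{\|u_k\|}\right)^{p-1}.
$$

This is the main theorem of [10]. The last formula is its corollary there, and was conjectured by Biezuner, Ercole and Martins [3]. The separate result of [10] about $p\to\infty$ is not treated here.

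### Previous proofs

The scheme was introduced in [3], where convergence was proved for a ball with $u_0\equiv1$. The proof of the general theorem in [10] has two parts.

1. An energy estimate and compactness show that the cluster points of $\mu^ku_k$ all have the same norm, and are ground states unless that norm is zero.
2. The *simplicity theorem*, which says that any two ground states on a domain are proportional, is used to pass to the whole sequence.

The second part carries the one substantial outside result. Simplicity holds on arbitrary bounded domains by a theorem of Lindqvist [12]. Its shortest standard proofs, by hidden convexity [2] or Picone's identity [1], first show that ground states have a strict sign, using Harnack's inequality or a strong maximum principle. They then analyze the equality case of a convexity inequality. Simplicity still leaves two possible cluster points, $\psi$ and $-\psi$. A further argument, not spelled out in the arXiv version of [10], must exclude oscillation between them.

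Later work also reaches whole-sequence convergence through simplicity. Hynd and Lindgren [11] prove an abstract version that takes simplicity as a hypothesis, and obtain weaker conclusions without it. Ercole [8] proves subsequential convergence of the normalized iterates in an abstract setting. For nonnegative initial data he deduces full convergence from simplicity and the strong maximum principle. The whole-sequence results for related schemes in [4, 14] also assume simplicity. I know of no earlier proof of the Theorem that avoids it.

### What is new

We replace the whole second part, including the sign argument, by the elementary lemma of Section 2. The remaining steps are proved in Section 3, and no result of [10] is assumed. We use only Hölder's inequality and the following textbook facts.

* **Rellich's theorem.** Bounded subsets of $W$ are precompact in $L^p(\Omega)$ [9, Chapter 7].
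* **Truncation.** If $v\in W$, then $v^+\in W$ and $Dv^+=\mathbf 1_{\{v>0\}}Dv$ [9, Chapter 7].
* **Uniform convexity of $L^p$** [6]. If $F_j\in L^p(\Omega;\mathbb R^n)$ satisfy $\|F_j\|\to c$ and $\|\frac12(F_i+F_j)\|\to c$ as $i,j\to\infty$, then $(F_j)$ is Cauchy. (The vector case follows from the scalar case, since $|a|^p$ is a constant multiple of $\int_{S^{n-1}}|a\cdot\theta|^p\,d\theta$.)

The lemma combines two classical devices. Applying an order-preserving map to a pointwise maximum is the idea behind the Crandall–Tartar lemma [7]. Comparing two cluster points through a monotone quantity attached to each is the pattern of Opial's argument [13]. The energy estimate in Section 3 is the computation of [10], and the comparison principle is standard. The contribution here is to show that these two properties already force the cluster point to be unique.

## 2. The key lemma

A *cluster point* of a sequence means the $L^p$ limit of a subsequence.

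**Lemma.** *Let $T:L^p(\Omega)\to L^p(\Omega)$ satisfy, for all $f$ and $g$,*
$$
T(-f)=-Tf,\qquad \|Tf\|\le\|f\|,\qquad f\le g\ \Longrightarrow\ Tf\le Tg .
$$
*Let $\psi_{k+1}=T\psi_k$ for $k\geq 0$. If two fixed points $\phi,\chi$ of $T$ are both cluster points of $(\psi_k)$, then $\phi=\chi$.*

*Proof.* Put $h_k=\max\{\psi_k,\phi,0\}$. Since $T$ preserves order and fixes $\phi$ and $0$,
$$
0\le h_{k+1}=\max\{T\psi_k,T\phi,T0\}\le Th_k .
$$
Hence $\|h_{k+1}\|\le\|Th_k\|\le\|h_k\|$, so $\|h_k\|$ has a limit. The map $f\mapsto\max\{f,\phi,0\}$ is $1$-Lipschitz on $L^p$. Computing the limit along subsequences on which $\psi_k$ tends to $\chi$ and to $\phi$ therefore gives
$$
\|\max\{\chi^+,\phi^+\}\|=\|\phi^+\| .
$$
Since $\max\{\chi^+,\phi^+\}\ge\phi^+\ge0$, this forces $\chi^+\le\phi^+$. By symmetry, $\chi^+=\phi^+$. As $T$ is odd, the same argument applies to $-\psi_k,-\phi,-\chi$ and gives $(-\chi)^+=(-\phi)^+$. Thus $\chi=\phi$. ∎

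## 3. Proof of the Theorem

Give $W$ the norm $[v]=\lambda^{-1/p}\|Dv\|$. By the definition of $\lambda$,
$$
\|v\|\le[v]\qquad(v\in W), \tag{1}
$$
with equality exactly when $v$ is zero or a ground state.

For numbers and vectors write $J(a)=|a|^{p-2}a$, with $J(0)=0$. This is the gradient of the strictly convex function $|a|^p/p$, so $(J(a)-J(b))\cdot(a-b)>0$ whenever $a\ne b$.

For $f\in L^p(\Omega)$, let $Tf$ be the unique $v\in W$ such that
$$
\int_\Omega J(Dv)\cdot D\eta\,dx=\lambda\int_\Omega J(f)\,\eta\,dx\qquad\text{for all }\eta\in W. \tag{2}
$$
The map $T$ is odd. Since $\mu^{p-1}=\lambda$, the functions $\psi_k=\mu^ku_k$ satisfy $\psi_{k+1}=T\psi_k$.

**Step 1: $T$ satisfies the hypotheses of the Lemma.** Let $v=Tf$. Taking $\eta=v$ in (2), and using Hölder's inequality and (1), we get
$$
[v]^p=\int_\Omega J(f)\,v\,dx\le\|f\|^{p-1}[v].
$$
Thus
$$
\|Tf\|\le[Tf]\le\|f\| . \tag{3}
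$$
Now let $f\le g$ and $w=Tg$. Subtract the equations for $v$ and $w$, and take $\eta=(v-w)^+$:
$$
\int_{\{v>w\}}\bigl(J(Dv)-J(Dw)\bigr)\cdot(Dv-Dw)\,dx
=\lambda\int_\Omega\bigl(J(f)-J(g)\bigr)\eta\,dx\le0 .
$$
The integrand on the left is positive wherever $Dv\neq Dw$. So $D\eta=0$, and $\eta=0$ by (1). That is, $Tf\le Tg$.

**Step 2: cluster points are fixed points.** By (3),
$$
\|\psi_{k+1}\|\le[\psi_{k+1}]\le\|\psi_k\|,
$$
so $\|\psi_k\|$ and $[\psi_k]$ converge to a common limit $c\ge 0$. Suppose $\psi_{k_j}\to\phi$ in $L^p$, so that $\|\phi\|=c$. By (1) and the triangle inequality,
$$
\Bigl\|\frac{\psi_{k_i}+\psi_{k_j}}2\Bigr\|
\le\Bigl[\frac{\psi_{k_i}+\psi_{k_j}}2\Bigr]
\le\frac{[\psi_{k_i}]+[\psi_{k_j}]}2 .
$$
Both outer terms tend to $c$ as $i,j\to\infty$. By uniform convexity, $(\psi_{k_j})$ is Cauchy in $W$. Hence
$$
\psi_{k_j}\to\phi\ \text{ in }W,\qquad [\phi]=c=\|\phi\| . \tag{4}
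$$
In particular, $\phi$ minimizes the nonnegative functional $[v]^p-\|v\|^p$ on $W$. The vanishing of the first variation at $\phi$ is equation (2) with $v=f=\phi$. So $T\phi=\phi$.

**Step 3: conclusion.** The sequence $(\psi_k)_{k\ge1}$ is bounded in $W$, so it is precompact in $L^p$ by Rellich's theorem. By Steps 1 and 2 and the Lemma, it has only one cluster point $\psi$. Therefore $\psi_k\to\psi$ in $L^p$. Applying (4) to the whole sequence gives $\psi_k\to\psi$ in $W$ and $[\psi]=\|\psi\|=c$.

If $\psi\not\equiv0$, then $c>0$ and $\psi$ is a ground state. Moreover $\|\psi_k\|\ge c>0$ for every $k$, and
$$
\frac{\|Du_k\|^p}{\|u_k\|^p}=\lambda\,\frac{[\psi_k]^p}{\|\psi_k\|^p}\longrightarrow\lambda,
\qquad
\left(\frac{\|u_{k-1}\|}{\|u_k\|}\right)^{p-1}
=\lambda\left(\frac{\|\psi_{k-1}\|}{\|\psi_k\|}\right)^{p-1}\longrightarrow\lambda .
$$
This proves the Theorem. ∎

## 4. Comparison with the earlier route

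Both routes use the energy estimate, Rellich's theorem and uniform convexity. In [10], uniform convexity enters through the fact that weak convergence together with convergence of norms implies strong convergence [5, Proposition 3.32].

The present proof adds one test-function computation, namely the comparison principle in Step 1, and the Lemma. It removes:

* the simplicity theorem, along with the positivity theory and the equality-case analysis behind it;
* the need to exclude oscillation between $\psi$ and $-\psi$ separately;
* the weak-compactness and lower-semicontinuity argument for the iterates;
* the passage to the limit in an identity involving two consecutive iterates, which Ercole [8] singles out as a delicate point.

Simplicity is not hidden in any of the steps, because the proof applies unchanged where simplicity is false. For example, let $\Omega$ be the union of two disjoint congruent balls, and let $e_1,e_2$ be ground states of the two balls, extended by zero. Every nonzero combination $ae_1+be_2$ is then a ground state of $\Omega$. There is thus a continuum of ground states of each positive norm, and the Lemma still shows that an orbit can accumulate at only one of them.

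## References

1. W. Allegretto and Y. X. Huang, *A Picone's identity for the $p$-Laplacian and applications*, Nonlinear Anal. 32 (1998), 819–830.
2. M. Belloni and B. Kawohl, *A direct uniqueness proof for equations involving the $p$-Laplace operator*, Manuscripta Math. 109 (2002), 229–231.
3. R. J. Biezuner, G. Ercole and E. M. Martins, *Computing the first eigenvalue of the $p$-Laplacian via the inverse power method*, J. Funct. Anal. 257 (2009), 243–270.
4. V. Bobkov and T. Galimov, *Inverse iteration method for higher eigenvalues of the $p$-Laplacian*, arXiv:2504.12836.
5. H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.
6. J. A. Clarkson, *Uniformly convex spaces*, Trans. Amer. Math. Soc. 40 (1936), 396–414.
7. M. G. Crandall and L. Tartar, *Some relations between nonexpansive and order preserving mappings*, Proc. Amer. Math. Soc. 78 (1980), 385–390.
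8. G. Ercole, *Solving an abstract nonlinear eigenvalue problem by the inverse iteration method*, arXiv:1708.00116.
9. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
10. R. Hynd and E. Lindgren, *Inverse iteration for $p$-ground states*, Proc. Amer. Math. Soc. 144 (2016), 2121–2131; arXiv:1502.02837.
11. R. Hynd and E. Lindgren, *Approximation of the least Rayleigh quotient for degree $p$ homogeneous functionals*, J. Funct. Anal. 272 (2017), 4873–4918; arXiv:1602.04700.
12. P. Lindqvist, *On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$*, Proc. Amer. Math. Soc. 109 (1990), 157–164; addendum, 116 (1992), 583–584.
13. Z. Opial, *Weak convergence of the sequence of successive approximations for nonexpansive mappings*, Bull. Amer. Math. Soc. 73 (1967), 591–597.
14. S. Shimoyama, *Mirror flows and $p$-Laplacian eigenvalue problems on metric measure spaces*, arXiv:2606.16376.
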